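\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\caB}{{\mathcal B}}
\newcommand{\caH}{{\mathcal H}}
\newcommand{\caM}{{\mathcal M}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof that the cone algebras of quantum double models are of type $II_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ogata's theorem that the cone von Neumann algebras of abelian quantum double models are type $II_\infty$ factors.
It is deduced directly from the uniqueness of the frustration-free ground state, and it applies to every nontrivial finite group and to every infinite union of squares with infinite complement.
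\end{abstract}

\section{Introduction}\label{intro}

Kitaev's quantum double models \cite{Kit} are exactly solvable lattice models of topological order, one for each finite group $G$.
On the infinite lattice, their anyons are studied through the von Neumann algebras generated by the observables in cones \cite{Naa,FN,O22}.
Ogata \cite{O24} proved that these algebras are type $II_\infty$ factors when $G$ is abelian and the cone is convex.
This note gives a short proof of that theorem.
The main observation is that the reduced density matrix of a finite union of squares commutes with every term of the Hamiltonian.
Since the frustration-free ground state is unique, this forces the density matrix to be a multiple of a projection, and we never have to compute it.

We first fix notation, mostly following \cite{O24}.
Throughout, $G$ is a finite group with unit $1$ and $|G|\ge 2$.
The edges of $\bbZ^2$ are oriented rightwards and upwards, and they form a set $\hat\bbZ^2$.
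For $X\subset\hat\bbZ^2$ put
\[
X^c:=\hat\bbZ^2\setminus X,\qquad
\caB_X:=\bigotimes_{e\in X}B(l^2(G)),\qquad
\caB:=\caB_{\hat\bbZ^2}.
\]
If $X$ is finite, $\caB_X$ acts on the space with orthonormal basis $\ket{\bm k}$, where the configuration $\bm k\in G^X$ assigns a label $k_e$ to each edge $e\in X$.
A unit square lies in $\Lambda\subset\bbZ^2$ if its four vertices do.
We write $\tilde\Lambda$ for the set of edges of the squares lying in $\Lambda$.

For a vertex $v$ and $g\in G$, let $A_v^{(g)}$ be the unitary that acts as $\ket h\mapsto\ket{gh}$ on the two edges leaving $v$, and as $\ket h\mapsto\ket{hg^{-1}}$ on the two edges entering $v$.
This is a representation of $G$, so
\[
A_v:=\frac1{|G|}\sum_{g\in G}A_v^{(g)}
\]
is a projection with $A_v^{(g)}A_v=A_v$.
The \emph{holonomy} of a configuration along a path is the ordered product of the labels on the path, each inverted if its edge is traversed against the orientation.
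The empty path has holonomy $1$.
For a square $p$, let $B_p$ be the projection onto the span of the configurations with holonomy $1$ around $p$.
In such a configuration, any three labels of $p$ determine the fourth.
The frustration-free ground state is defined by the following fact.

\begin{prop}[{\cite[Proposition 2.1]{FN}}]\label{unique}
Exactly one state $\omega_0$ on $\caB$ takes the value $1$ on all the projections $A_v$ and $B_p$.
\end{prop}

Let $(\caH_0,\pi_0,\Omega_0)$ be its GNS triple. We prove the following.

\begin{thm}\label{main}
Let $\Lambda\subset\bbZ^2$ be such that $\tilde\Lambda$ and $\hat\bbZ^2\setminus\tilde\Lambda$ are both infinite.
Then $\pi_0(\caB_{\tilde\Lambda})''$ is a type $II_\infty$ factor.
In particular, this holds for $\Lambda=\Gamma\cap\bbZ^2$, where $\Gamma\subset\bbR^2$ is any cone with opening angle in $(0,2\pi)$.
\end{thm}

The main theorem of \cite{O24} is the case of abelian $G$ and opening angle at most $\pi$.
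There, type $III$ is excluded by computing the reduced density matrices of truncated cones, through an analysis of lattice paths and a count of configurations.
Types $I$ and $II_1$ are excluded by \cite[Lemma 5.5]{O22}, which needs Haag duality and a nontrivial superselection sector, both taken from \cite{FN}.
A second proof, which also covers cones for non-abelian $G$, verifies the local topological order axioms and identifies the boundary algebra \cite{JNPW,TWH}.
For qubit stabilizer states, which include the case $G=\bbZ_2$, type $III$ is excluded in \cite{Moo,SLB} by the stabilizer formula for reduced density matrices and a limit like the one in \cite{O24}.
That argument does not separate type $II_\infty$ from types $I$ and $II_1$.

The proof below uses no counting, boundary algebras, stabilizer formalism, Haag duality or superselection sectors.
Its only inputs are textbook facts about factors and Proposition \ref{unique}, which is needed to state the theorem.
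A short proof of that proposition is recalled in Appendix \ref{app}.

Several ideas come from earlier work.
The passage from finite-volume projections to a trace on a corner (Lemma \ref{trace}) is Ogata's \cite{O24}, and the support projection is used to obtain faithfulness in \cite{Moo}.
That reduced density matrices of these models are multiples of projections is known from explicit computations \cite{FHHW,O24}.
Truncated Hamiltonian terms are the generators of the boundary algebras in \cite{JNPW,TWH}.
Lemma \ref{infinite} is a version of the comparison with the tracial state in \cite{KMSW,Naa}.
What we add is the proof of Lemma \ref{flat}, which is in the spirit of Schur's lemma, and the direct exclusion of type $I$ in Lemma \ref{dimension}.

\section{Restriction of $\omega_0$ to finite areas}\label{finite}

We keep the notation of section \ref{intro}.
Since $\caB$ is simple, we identify it with $\pi_0(\caB)$, and we write $\omega_0(x)=\langle\Omega_0,x\Omega_0\rangle$ for all $x\in B(\caH_0)$.
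The vector $\Omega_0$ is fixed by every $A_v$ and $B_p$, and hence by every $A_v^{(g)}$.

If $\omega_0$ is a proper convex combination of two states, both take the value $1$ on all $A_v$ and $B_p$, so both equal $\omega_0$.
Thus $\omega_0$ is pure and $\caB''=B(\caH_0)$.
By Proposition \ref{unique}, a unit vector fixed by all $A_v$ and $B_p$ defines the same state as $\Omega_0$ on $\caB$, and therefore on $B(\caH_0)$. Hence
\begin{equation}\label{fixed}
\{\xi\in\caH_0\mid A_v\xi=B_p\xi=\xi\ \text{ for all } v,p\}=\bbC\Omega_0 .
\end{equation}

\begin{lem}\label{flat}
Let $\Lambda\subset\bbZ^2$ be finite, let $X=\tilde\Lambda$, and let $\rho\in\caB_X$ be the density matrix of $\omega_0|_{\caB_X}$.
Then $\rho=\lambda Q$ for a number $\lambda>0$ and a projection $Q$.
\end{lem}

\begin{proof}
For $a\in\caB_X$ and $b\in\caB_{X^c}$ we have the implication
\begin{equation}\label{move}
a\Omega_0=b\Omega_0\ \text{ and }\ a^*\Omega_0=b^*\Omega_0
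\quad\Longrightarrow\quad a\rho=\rho a .
\end{equation}
Indeed, the hypothesis gives $\omega_0(xa)=\omega_0(xb)=\omega_0(bx)=\omega_0(ax)$, that is, $\Tr(a\rho x)=\Tr(\rho ax)$, for all $x\in\caB_X$.

Consider a vertex $v$.
Write $A_v^{(g)}=uu'$ with unitaries $u\in\caB_X$ and $u'\in\caB_{X^c}$.
From $uu'\Omega_0=\Omega_0$ we get $u\Omega_0=u'^*\Omega_0$ and $u^*\Omega_0=u'\Omega_0$.
By (\ref{move}), $\rho$ commutes with $u$.
It also commutes with $\caB_{X^c}$, so it commutes with each $A_v^{(g)}$ and with $A_v$.

Consider a square $p$.
If two opposite edges of $p$ are in $X$, then all four vertices of $p$ are in $\Lambda$, so all four edges are in $X$.
Hence in every case the boundary of $p$ splits into a path in $X$ and a path in $X^c$ with the same origin and the same target, one of them possibly empty.
Let $P_g\in\caB_X$ and $P'_g\in\caB_{X^c}$ be the projections onto holonomy $g$ along these two paths.
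Then
\[
B_p=\sum_{g\in G}P_gP_g',\qquad P_gB_p=P_gP_g'=P_g'B_p ,
\]
so $P_g\Omega_0=P_g'\Omega_0$.
By (\ref{move}), $\rho$ commutes with each $P_g$, and so with $B_p$.

It follows that $\rho\Omega_0$ is fixed by all $A_v$ and $B_p$.
By (\ref{fixed}), $\rho\Omega_0=\lambda\Omega_0$ for a scalar $\lambda$, and then
\[
\Tr(\rho^2x)=\omega_0(x\rho)=\lambda\Tr(\rho x),\qquad x\in\caB_X .
\]
Thus $\rho^2=\lambda\rho$ with $\lambda=\Tr\rho^2>0$, and $Q:=\rho/\lambda$ is a projection.
\end{proof}

\section{A trace on the support of $\omega_0$}\label{support}

In this section $\Lambda\subset\bbZ^2$ is arbitrary. Put $X:=\tilde\Lambda$ and $\caM:=\caB_X''$.
The center of $\caM$ commutes with $\caB_X$ and with $\caB_{X^c}$, which together generate $B(\caH_0)$.
So $\caM$ is a factor.

Let $s\in\caM$ be the support of $\omega_0|_\caM$, that is, the projection onto $\overline{\caM'\Omega_0}$.
An element $x\in\caM$ with $x\Omega_0=0$ vanishes on $\caM'\Omega_0$, so $xs=0$.
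Hence $\omega_0$ is a faithful state on $s\caM s$, and
\begin{equation}\label{below}
s\le P\quad\text{for every projection } P\in\caM \text{ with } \omega_0(P)=1 .
\end{equation}

\begin{lem}\label{trace}
The state $\omega_0$ is tracial on $s\caM s$.
\end{lem}

\begin{proof}
Let $\Lambda_N:=\Lambda\cap[-N,N]^2$. The sets $X_N:=\widetilde{\Lambda_N}$ increase to $X$.
By Lemma \ref{flat}, the density matrix of $\omega_0$ on $\caB_{X_N}$ is a multiple $\lambda_NQ_N$ of a projection.
Then $\omega_0(Q_N)=1$, so $Q_Ns=s$ by (\ref{below}). Moreover,
\[
\omega_0(aQ_Nb)=\lambda_N\Tr(Q_NaQ_Nb)=\omega_0(bQ_Na),\qquad a,b\in\caB_{X_N}.
\]
Let $q\in\caM$ be a weak operator cluster point of the bounded sequence $(Q_N)$.
Then $qs=s$, and $\omega_0(aqb)=\omega_0(bqa)$ for all $a,b\in\bigcup_N\caB_{X_N}$.
Both sides are weakly continuous in $a$ and in $b$ separately, so the equality holds for all $a,b\in\caM$.
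For $a,b\in s\caM s$ we have $qa=a$ and $qb=b$, and it reads $\omega_0(ab)=\omega_0(ba)$.
\end{proof}

\section{Infinite areas with infinite complement}\label{large}

We keep the notation of section \ref{support}, and now assume that $X$ and $X^c$ are both infinite.

\begin{lem}\label{dimension}
The algebra $s\caM s$ is infinite-dimensional.
\end{lem}

\begin{proof}
Call a square \emph{cut} if it has an edge in $X$ and an edge in $X^c$.
Outside any box there are edges of both $X$ and $X^c$.
They can be joined outside the box by a chain of squares in which neighbours share an edge, and some square in the chain is cut.
So there are infinitely many cut squares, and we can choose cut squares $p_1,p_2,\ldots$ no two of which share a vertex.
Let $v_n$ be a vertex of $p_n$ at which an edge of $p_n$ in $X$ meets an edge of $p_n$ in $X^c$.

Fix $g\neq1$. Write $A_{v_n}^{(g)}=u_nu_n'$, where $u_n$ collects the tensor factors in $X$ and $u_n'$ those in $X^c$.
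The unit vector
\[
\xi_n:=u_n\Omega_0=u_n'^*\Omega_0
\]
lies in $\caM'\Omega_0$, so $\xi_n=su_ns\,\Omega_0$.
The operator $u_n$ changes exactly one of the four labels of $p_n$.
Hence $B_{p_n}u_nB_{p_n}=0$, and $B_{p_n}\xi_n=0$.
For $m\neq n$, the operator $u_m$ acts on no edge of $p_n$, so $B_{p_n}\xi_m=\xi_m$.
Therefore $(\xi_n)$ is an infinite orthonormal sequence in $s\caM s\,\Omega_0$.
\end{proof}

\begin{lem}\label{infinite}
The factor $\caM$ has no faithful tracial state.
\end{lem}

\begin{proof}
Let $\tau$ be a tracial state on $\caM$.
For finite $Y\subset X$, it restricts to the normalized trace on the matrix algebra $\caB_Y$.
Each $B_p$ has normalized trace $|G|^3/|G|^4=|G|^{-1}$.
Since $X$ is infinite, for every $n$ there are squares $p_1,\ldots,p_n$ lying in $\Lambda$, no two of which share an edge.
By (\ref{below}),
\[
\tau(s)\le\tau(B_{p_1}\cdots B_{p_n})=|G|^{-n}.
\]
Thus $\tau(s)=0$, although $s\neq0$.
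\end{proof}

\section{Proof of Theorem \ref{main}}

We use two standard facts (see \cite[Chapter V]{Tak}).
A factor is of type $II_1$ if and only if it is infinite-dimensional and has a faithful tracial state.
If $s$ is a nonzero projection in a factor $\caM$, then $s\caM s$ is a factor of the same type ($I$, $II$ or $III$) as $\caM$.

\begin{proof}[Proof of Theorem \ref{main}]
By section \ref{support}, $\caM=\pi_0(\caB_{\tilde\Lambda})''$ is a factor and $\omega_0$ is a faithful tracial state on $s\caM s$.
By Lemma \ref{dimension}, $s\caM s$ is of type $II_1$, so $\caM$ is of type $II$.
By Lemma \ref{infinite}, $\caM$ is not of type $II_1$. Hence it is of type $II_\infty$.

Finally, a cone $\Gamma$ with opening angle in $(0,2\pi)$ contains arbitrarily large discs, and so does its complement.
Therefore $\Lambda=\Gamma\cap\bbZ^2$ satisfies the hypothesis.
\end{proof}

\appendix
\section{The frustration-free ground state}\label{app}

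For completeness we recall the usual gauge-fixing argument for Proposition \ref{unique}; compare \cite{FN,Cui}.
For $\gamma:\bbZ^2\to G$ equal to $1$ outside a finite set, put $A^\gamma:=\prod_vA_v^{(\gamma(v))}$.
The factors commute, and $A^\gamma$ replaces the label $k_e$ of an edge from $v$ to $w$ by $\gamma(v)k_e\gamma(w)^{-1}$.
This conjugates the holonomy around each square, so $A^\gamma$ commutes with every $B_p$.

\begin{proof}[Proof of Proposition \ref{unique}]
Let $\psi$ be the product state in which every label is $1$, and let $\Pi_N:=\prod_{v\in[-N,N]^2}A_v$.
Then $\psi(\Pi_N)>0$, and any weak$^*$ cluster point of the states $\psi(\Pi_N\,\cdot\,\Pi_N)/\psi(\Pi_N)$ takes the value $1$ on all $A_v$ and $B_p$.

Now let $\varphi$ be any such state.
Then $\varphi(x)$ is unchanged when $x$ is multiplied on either side by some $A^\gamma$ or $B_p$.
Let $X$ be the set of edges in the box $[-N,N]^2$, and let $x=\ket{\bm h}\bra{\bm k}$ with $\bm h,\bm k\in G^X$.
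If $\varphi(x)\ne0$, then $B_pxB_p\neq0$ for all $p$.
Taking $p$ inside the box shows that $\bm h$ and $\bm k$ are \emph{admissible}, meaning that they have holonomy $1$ around every square of the box.
Taking $p$ with exactly one edge in $X$ shows that $\bm h$ and $\bm k$ agree on the boundary of the box.

Suppose that these two conditions hold.
For $v$ in the box, let $\alpha(v)$ and $\beta(v)$ be the holonomies of $\bm h$ and $\bm k$ along a path in $X$ from $v$ to $(N,N)$.
By admissibility they do not depend on the path.
Put $\alpha=\beta=1$ outside the box.
For an edge $e\in X$ from $v$ to $w$ we have $h_e=\alpha(v)\alpha(w)^{-1}$ and $k_e=\beta(v)\beta(w)^{-1}$.
Also $\alpha=\beta$ on the boundary of the box, so $A^{\alpha\beta^{-1}}\in\caB_X$.
Writing $\bm 1\in G^X$ for the configuration with all labels $1$, we obtain
\[
x=A^{\alpha\beta^{-1}}\ket{\bm k}\bra{\bm k}
=A^{\alpha\beta^{-1}}A^{\beta}\,\ket{\bm 1}\bra{\bm 1}\,A^{\beta^{-1}} .
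\]
Hence $\varphi(x)=\varphi(\ket{\bm 1}\bra{\bm 1})$.
By normalization, this value is the reciprocal of the number of admissible configurations.
So $\varphi$ is determined on $\caB_X$ for every $N$, and therefore on $\caB$.
\end{proof}

\end{document}
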